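\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\cla}{\mathcal A}
\newcommand{\clc}{\mathcal C}
\newcommand{\cle}{\mathcal E}
\newcommand{\clg}{\mathcal G}
\newcommand{\clh}{\mathcal H}
\newcommand{\clk}{\mathcal K}
\newcommand{\clo}{\mathcal O}
\newcommand{\clq}{\mathcal Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\pf}{\noindent{\it Proof:}\\}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Quantum Isometry Groups of Noncommutative Manifolds:\\
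the Theorems of Whitney and Myers--Steenrod}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the quantum group of orientation-preserving isometries of a
spectral triple satisfying Connes' axioms is a compact matrix quantum group,
and that it acts on the underlying $C^*$-algebra. More generally, every compact
quantum group acting smoothly and faithfully on such a noncommutative manifold
is a compact matrix quantum group, and every locally compact group acting in
this way is a Lie group. These results come from a noncommutative Whitney
embedding theorem: there are finitely many coordinates of which every smooth
element is an operator Lipschitz function, and any small perturbation of these
coordinates generates the $C^*$-algebra.
\end{abstract}

{\bf 2020 Mathematics Subject Classification}: Primary 58B34, Secondary 58B32,
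46L67, 46L87, 22E05.

{\bf Key words and phrases}: Compact quantum group, quantum isometry group,
spectral triple, orientability, Hilbert's fifth problem.

\section{Introduction}

After Wang's work on quantum symmetries of finite spaces \cite{wang}, Goswami
\cite{G1} attached a quantum isometry group to a spectral triple with a suitable
Laplacian. Bhowmick and Goswami \cite{BG1} then constructed the quantum group
$QISO^+_R(D)$ of orientation-preserving isometries from the Dirac operator and
a choice of volume form. They raised two basic questions about it. The first,
offered as a tentative conjecture in \cite[Subsection 2.3]{BG1}, is whether it
acts on the $C^*$-algebra of the spectral triple, since the definition provides
only an action on the von Neumann algebra. The second
\cite[Subsection 4.2]{BG1} asks for conditions under which it is a compact
matrix quantum group. A compact group is a Lie group exactly when it has a
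faithful finite dimensional representation, so this asks for a noncommutative
form of the theorem of Myers and Steenrod \cite{MS}.

For arbitrary spectral triples both properties fail \cite{BG2}, and very large
isometry groups arise from AF algebras and other inductive limits
\cite{BGS,BCFL}. On the positive side, a $C^*$-action is known to exist under
additional hypotheses, for instance on a Laplacian \cite{BG1}. Quantum
isometries, and even smooth quantum symmetries, of a connected classical manifold
are classical \cite{GJ,G2,CG}, and Rieffel deformations can be computed from the
undeformed case \cite{BG1}. As far as we know, no general Myers--Steenrod
theorem has been available in noncommutative geometry, even for the ordinary
isometry group of a spectral triple.

In this article we answer both questions for all noncommutative manifolds in the
sense of Connes \cite{C2}. It turns out that the finiteness in question is a
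property of the manifold, and holds for symmetries which need not be isometric.
We prove the following for any such manifold, with smooth algebra $\cla$ and
$C^*$-algebra $A$.
\begin{itemize}
\item[(i)] There are $g_1,\ldots,g_N\in\cla$ such that, in every representation
of $A$, the commutator of an operator with any $a\in\cla$ is bounded in terms of
its commutators with the $g_i$. Every tuple close to $(g_i)$ in the smooth
topology generates $A$ (Theorem \ref{whitney}).
\item[(ii)] A locally compact group acting smoothly and faithfully is a Lie
group (Theorem \ref{lie}). A compact quantum group acting smoothly and
faithfully is a compact matrix quantum group (Theorem \ref{cmqg}).
\item[(iii)] A compact quantum group acting by orientation-preserving isometries
has a smooth $C^*$-action on $A$. If its representation on the Hilbert space is
faithful, it is generated by its coefficients on finitely many eigenspaces of
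$D$, which can be chosen independently of the quantum group
(Theorem \ref{main}).
\end{itemize}
Statement (i) plays the role of Whitney's embedding theorem. Statement (ii)
extends the theorem of Bochner and Montgomery \cite{BM}, which solves Hilbert's
fifth problem for smooth actions.

The proofs rest on one observation. The Hochschild cycle which orients the
manifold contains a substitute for the relation $\sum_i[\partial_i,x_i]=p$ on
$\IR^p$. It allows us to write a power of $1+|D|$, up to an operator of lower
order, as a sum of commutators with finitely many fixed elements of $\cla$. For
classical elliptic operators, identities of this kind are used to continue zeta
functions; see Higson \cite{higson}, who follows an idea of Guillemin. The
manipulations with Hochschild boundaries by which we obtain it are familiar from
the proofs of Connes' character theorem \cite{C1,CRSZ,SZ}. The new step is to use
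the identity as an a priori estimate, valid uniformly in all representations of
$A$.

The article is arranged as follows. Section 2 recalls the classical argument,
states the axioms and draws their first consequences. Section 3 contains the
commutation relation, the a priori estimate and the embedding theorem. Smooth
actions are treated in Section 4 and quantum isometry groups in Section 5.
Section 6 gives examples, including some which show that the main hypotheses
cannot be omitted.

Finally, a word about the phrase `noncommutative manifold'. We use only part of
Connes' axioms. In particular we need neither the order one condition nor
Poincar\'e duality, and a real structure can be replaced by a simple fullness
condition. We do use absolute continuity, which provides a faithful trace on $A$.
Thus the spectral triples on $SU_\mu(2)$ and on the Podle\'s spheres are not
covered. The counterexample of \cite{BG2} lives on a Podle\'s sphere.

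\section{Noncommutative manifolds}

\subsection{The classical case}

Let $M$ be a compact manifold and $g=(g_1,\ldots,g_N)$ an embedding of $M$ in
$\IR^N$. Every smooth function $f$ satisfies
\begin{equation}\label{classical}
|f(x)-f(y)|\le C\|f\|_{C^1}\max_i|g_i(x)-g_i(y)|.
\end{equation}
Taking $f=g_i-g_i'$, we see that any map $g'$ which is $C^1$-close to $g$ is
injective. If a compact group acts faithfully on $M$ by diffeomorphisms, the
$g_i'$ can be chosen inside a finite dimensional representation, which is then
faithful. So the group is a Lie group. This is essentially the argument behind
the equivariant embedding theorem of Mostow and Palais \cite{mostow,palais}.

We shall follow the same route. Points can be removed from (\ref{classical}),
because $|f(x)-f(y)|$ is the norm of the commutator of ${\rm diag}(f(x),f(y))$
with the flip on $\IC^2$. The difficulty is to prove such an inequality without
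charts.

\subsection{The axioms}

Let $(\cla,\clh,D)$ be a spectral triple of compact type, with
$\cla\subseteq\mathcal B(\clh)$ a unital $\ast$-subalgebra, and let $A$ be the
norm closure of $\cla$. Put $\Gamma=\gamma$, the grading, in the even case and
$\Gamma=1$ in the odd case. Inner products are linear on the right. For
$k\in\IZ$ let $\clh^k$ be the Sobolev space with norm
$\|\xi\|_k=\|(1+|D|)^k\xi\|$, and let $\clh^\infty=\bigcap_k\clh^k$. We write
$\Pi_r$ for the spectral projection of $|D|$ for $[0,r]$, and
$\clh_r=\Pi_r\clh$.

Set $dT=[D,T]$ and $\delta T=[|D|,T]$. Let $\clo$ be the algebra of bounded
operators $T$ which preserve $\clh^\infty$ and for which all the $\delta^kT$ are
bounded, and let $\cle=\{T\in\clo: dT\in\clo\}$. The {\it smooth topology} on
$\cle$ is given by the seminorms $\|\delta^kT\|$ and $\|\delta^k dT\|$, $k\ge0$.

\begin{dfn}\label{manifold}
Let $p\ge1$. A spectral triple of compact type, of the same parity as $p$, is
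called a $p$-dimensional noncommutative manifold if the following hold.

{\bf (M1)} Summability: some negative power of $1+|D|$ is of trace class.

{\bf (M2)} Regularity: $\cla\subseteq\cle$, and any element of $\cla$ which is
invertible in $A$ is invertible in $\cla$.

{\bf (M3)} Orientability: there is a finite sum
$c=\sum_jx^j\ot a^j_1\ot\cdots\ot a^j_p$, with $x^j\in\cle$ and $a^j_i\in\cla$,
such that $bc=0$ and $\sum_jx^j\,da^j_1\cdots da^j_p=\Gamma$. Here $b$ is the
Hochschild boundary,
\begin{align*}
b(x\ot a_1\ot\cdots\ot a_p)={}&xa_1\ot a_2\ot\cdots\ot a_p
+\sum_{i=1}^{p-1}(-1)^ix\ot\cdots\ot a_ia_{i+1}\ot\cdots\ot a_p\\
&+(-1)^pa_px\ot a_1\ot\cdots\ot a_{p-1}.
\end{align*}

{\bf (M4)} Absolute continuity: there are a positive trace $\tau$ on $A$ and a
sesquilinear map $(\cdot|\cdot):\clh^\infty\times\clh^\infty\to\cla$ with
$$(a\xi|\eta)=a(\xi|\eta),\quad(\xi|\eta)^*=(\eta|\xi),\quad(\xi|\xi)\ge0,\quad
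\langle\eta,\xi\rangle=\tau((\xi|\eta)).$$
This Hermitian structure is full, that is, some finite sum
$\sum_i(\eta_i|\eta_i)$ is invertible.
\end{dfn}

The Cauchy--Schwarz inequality $(\xi|\eta)(\eta|\xi)\le\|(\eta|\eta)\|(\xi|\xi)$
gives, without using fullness,
\begin{equation}\label{rankone}
\|(\xi|\eta)\zeta\|^2=\tau\big((\xi|\eta)(\zeta|\zeta)(\eta|\xi)\big)
\le\|(\eta|\eta)\|\,\|(\zeta|\zeta)\|\,\|\xi\|^2 .
\end{equation}

\begin{lmma}\label{connes}
A real spectral triple of dimension $p\ge1$ over a pre-$C^*$-algebra, satisfying
Connes' axioms (\cite{C2}, \cite[Section 10.5]{GVF}), is a noncommutative
manifold in the above sense.
\end{lmma}

\pf
(M1) and (M2) are among the axioms. Let $J$ be the real structure. The
orientation cycle has coefficients in $\cla\ot\cla^{\rm op}$, and
$a\ot a'^{\rm op}\mapsto aJa'^*J^{-1}$ is an $\cla$-bimodule map into $\cle$.
This gives (M3). The axiom of finiteness and absolute continuity gives (M4)
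except for fullness, with $\tau$ defined by the Dixmier trace. It also says that
the Hermitian module $\clh^\infty$ is finitely generated and projective. Hence
there are finitely many $\eta_i$ with $\xi=\sum_i(\xi|\eta_i)\eta_i$ for all
$\xi\in\clh^\infty$.

Put $\zeta_i=J^{-1}\eta_i$ and $x_{ik}=(\zeta_i|\eta_k)$. Expand $J\xi$ and then
$\zeta_i$. As $J^{-1}\cla J$ commutes with $\cla$, we get
$$\xi=\sum_{i,k}x_{ik}T_{ik}\xi,\qquad T_{ik}\xi=J^{-1}(J\xi|\eta_i)J\eta_k.$$
The $T_{ik}$ are bounded by (\ref{rankone}). So the row operator $(x_{ik})$ is
surjective, and $\sum_{i,k}x_{ik}x_{ik}^*=\sum_i(\zeta_i|\zeta_i)$ is invertible.
\qed

From now on we fix a noncommutative manifold, and give $\cla$ the smooth
topology. The closed graph argument in the next lemma is the one used in the
commutative case in \cite[Section 2]{C3}.

\begin{lmma}\label{sobolev}
(a) For fixed $\eta$, the map $\xi\mapsto(\xi|\eta)$ is continuous from
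$\clh^\infty$ to $\cla$. There are $s\in\mathbb N$ and $C$ with
$\|(\xi|\eta)\|\le C\|\xi\|_s\|\eta\|_s$ for all $\xi,\eta$.

(b) Let $(\xi_l)$ be an orthonormal basis of $\clh_r$. The element
$k_r=\sum_l(\xi_l|\xi_l)$ does not depend on the basis, and it is invertible for
all large $r$.
\end{lmma}

\pf
(a) For $\zeta,\zeta'\in\clh^\infty$ we have
$$\langle\zeta',(\xi|\eta)\zeta\rangle=\tau\big((\xi|\eta)(\zeta|\zeta')\big)
=\langle(\zeta'|\zeta)\eta,\xi\rangle,$$
which is continuous in $\xi$. The matrix coefficients of $\delta^kT$ and
$\delta^kdT$ between smooth vectors are linear combinations of such coefficients
of $T$. Hence $\xi\mapsto\delta^k(\xi|\eta)$ and $\xi\mapsto\delta^kd(\xi|\eta)$
have closed graphs as maps from the Fr\'echet space $\clh^\infty$ to
$\mathcal B(\clh)$, and are continuous. A separately continuous sesquilinear map
on a Fr\'echet space is jointly continuous, which gives the estimate.

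(b) Independence of the basis follows from sesquilinearity. It implies that
$(\eta|\eta)\le\|\eta\|^2k_r$ for $\eta\in\clh_r$. With $\eta_i$ as in (M4), the
sum $\sum_i(\Pi_r\eta_i|\Pi_r\eta_i)$ is invertible for large $r$ by (a), and it
is dominated by a multiple of $k_r$.
\qed

\section{The embedding theorem}

\subsection{A commutation relation}

Let $c$ be the cycle in (M3). We write
$$y_j=a^j_p,\qquad Z_j=x^j\,da^j_1\cdots da^j_{p-1},\qquad
\omega=\sum_jZ_j\,\delta y_j,$$
so that $\sum_jZ_j\,dy_j=\Gamma$. All the operator identities below hold on
$\clh^\infty$.

\begin{lmma}\label{algebra}
We have $\sum_j[y_j,Z_j]=0$. Moreover, there are $Y_j,B\in\clo$ such that
\begin{equation}\label{euler}
p\,\omega|D|=\Gamma D+\sum_j[y_j,Y_j]\,|D|+B.
\end{equation}
\end{lmma}

\pf
For linear maps $\theta_1,\ldots,\theta_{p-1}:\cla\to\clo$, put
$$\Psi(x\ot a_1\ot\cdots\ot a_{p-1})=x\,\theta_1(a_1)\cdots\theta_{p-1}(a_{p-1}).$$
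If all the $\theta_i$ are derivations, the Hochschild sum telescopes:
\begin{equation}\label{telescope}
\Psi(b(x\ot a_1\ot\cdots\ot a_p))
=(-1)^p\,[a_p,\Psi(x\ot a_1\ot\cdots\ot a_{p-1})].
\end{equation}
Taking every $\theta_i=d$ and using $bc=0$, we get the first assertion.

For $1\le k\le p$ let
$\omega_k=\sum_jx^j\,da^j_1\cdots\delta a^j_k\cdots da^j_p$, where $d$ is
replaced by $\delta$ in the $k$-th place only. Thus $\omega_p=\omega$. For $k<p$,
take $\theta_k=\delta d$ and $\theta_i=d$ for $i\ne k$. Since
$$\delta d(aa')=(\delta da)\,a'+a\,(\delta da')+da\,\delta a'+\delta a\,da',$$
the right side of (\ref{telescope}), summed over the terms of $c$, acquires the
extra term $(-1)^k(\omega_k+\omega_{k+1})$. As $bc=0$, the operator
$\omega_k+\omega_{k+1}$ lies in the linear space $\mathcal N=\sum_j[y_j,\clo]$.
It follows that
\begin{equation}\label{mod}
(-1)^{p-k}\omega_k\in\omega+\mathcal N\qquad(1\le k\le p).
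\end{equation}

Now move $D$ through $\Gamma=\sum_jx^j\,da^j_1\cdots da^j_p$ from left to right,
using
$$D\,da=-da\,D+[D^2,a],\qquad[D^2,a]=2\,\delta a\,|D|+\delta^2a.$$
We have $dx^j\in\clo$, and moving $|D|$ to the right past an element of $\clo$
only produces elements of $\clo$. Hence
$$D\Gamma-(-1)^p\Gamma D\in2\sum_{k=1}^p(-1)^{k-1}\omega_k|D|+\clo.$$
The left side equals $2(-1)^{p-1}\Gamma D$, for both parities. So
$\Gamma D\in\sum_k(-1)^{p-k}\omega_k|D|+\clo$, and (\ref{euler}) follows from
(\ref{mod}).
\qed

For $r\ge1$ put $\beta=1+|D|/r$. Given a family $T=T(r)$ of operators on
$\clh^\infty$, we write $T=O(r^t\beta^k)$ if for every $i\in\IZ$ there is a
constant $C_i$ such that
$$\|\beta^{-i}T\beta^{i-k}\|\le C_i\,r^t\qquad(r\ge1).$$
The exponents $t$ and $k$ add under products, and $D=O(r\beta)$. Every
$T\in\clo$ is $O(1)$, as one sees by iterating
$\beta T\beta^{-1}=T+r^{-1}(\delta T)\beta^{-1}$ and
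$\beta^{-1}T\beta=T-r^{-1}\beta^{-1}\delta T$.

\begin{ppsn}\label{relation}
For every integer $n\ge1$ there are $T_j=O(r\beta^{1-n})$ and
$S=O(r^{-1}\beta^{-n-1})$ such that
\begin{equation}\label{ccr}
p\,\beta^{-n}-n\,r^{-1}|D|\,\beta^{-n-1}=\sum_j[y_j,T_j]+S.
\end{equation}
\end{ppsn}

\pf
For $T\in\clo$ we have
$$[\beta^{-n},T]=-r^{-1}\sum_{i=1}^n\beta^{-i}(\delta T)\beta^{i-n-1}
=O(r^{-1}\beta^{-n-1}).$$
Applying this estimate to $[\beta^{-i},\delta T]$ in each term gives
$$[\beta^{-n},T]=-nr^{-1}(\delta T)\beta^{-n-1}+O(r^{-2}\beta^{-n-2}).$$
Put $h_n=D\beta^{-n}$. For $a\in\cla$ we have
$[h_n,a]=da\,\beta^{-n}+D[\beta^{-n},a]$ and $[D,\delta a]=\delta da\in\clo$.
Therefore
\begin{equation}\label{hn}
[h_n,a]=da\,\beta^{-n}-nr^{-1}\,\delta a\;h_{n+1}+O(r^{-1}\beta^{-n-1}).
\end{equation}
In particular $[h_n,a]=O(\beta^{-n})$.

The operator $\Gamma$ commutes with $\cla$, and $\sum_j[y_j,Z_j]=0$. So
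(\ref{hn}) gives
\begin{equation}\label{first}
\sum_j[y_j,\Gamma Z_jh_n]=-\Gamma\sum_jZ_j[h_n,y_j]
=-\beta^{-n}+nr^{-1}\Gamma\omega h_{n+1}+O(r^{-1}\beta^{-n-1}).
\end{equation}
Next, multiply (\ref{euler}) by $\Gamma$ on the left and by
${\rm sgn}(D)\beta^{-n-1}$ on the right. Since $[y_j,h_{n+1}]=O(\beta^{-n-1})$,
we obtain
\begin{equation}\label{second}
p\,\Gamma\omega h_{n+1}=|D|\beta^{-n-1}+\sum_j[y_j,\Gamma Y_jh_{n+1}]
+O(\beta^{-n-1}).
\end{equation}
Substituting (\ref{second}) into $p$ times (\ref{first}) gives (\ref{ccr}), with
$T_j=nr^{-1}\Gamma Y_jh_{n+1}-p\,\Gamma Z_jh_n$.
\qed

Before turning to its main use, we note that (\ref{ccr}) determines the growth
of the eigenvalues.

\begin{crlre}\label{weyl}
Under (M1)--(M3) there is a constant $v$ with $0<v<\infty$ such that
$\dim\clh_r\sim v\,r^p$ as $r\to\infty$.
\end{crlre}

\pf
Take $n>p$ so large that $\beta^{1-n}$ is of trace class, and put
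$\Theta(r)=r^{-p}\,\Tr(\beta^{-n})$. The trace of the left side of (\ref{ccr}) is
$-r^{p+1}\Theta'(r)$, and the commutators have trace zero. Hence
$|\Theta'(r)|\le Cr^{-2}\Theta(r)$, so $\log\Theta(r)$ has a finite limit as
$r\to\infty$. Karamata's Tauberian theorem for Stieltjes transforms
\cite[Theorem 1.7.4]{BGT} converts this into the stated asymptotics.
\qed

\begin{rmrk}\rm
Trace asymptotics for Hochschild cycles were obtained in \cite{CRSZ,SZ} assuming
that $(1+|D|)^{-1}$ is in the weak Schatten class of exponent $p$. In Corollary
\ref{weyl} both the exponent and the nonvanishing of the volume are conclusions.
\end{rmrk}

\subsection{An a priori estimate}

From now on $r=1$ in the definition of $\beta$, so $\beta=1+|D|$. An operator
which is $O(\beta^k)$ extends to a bounded map $\clh^i\to\clh^{i-k}$ for every
$i$, and we say that it has order $k$. Since $|D|=\beta-1$, the left side of
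(\ref{ccr}) is $(p-n)\beta^{-n}+n\beta^{-n-1}$. Let $m>p/2$ be an integer and
take $n=2m$. Dividing by $p-n$ and renaming the operators, we get
\begin{equation}\label{master}
\beta^{-2m}=\sum_j[y_j,T_j]+S,\qquad T_j\mbox{ of order }1-2m,\quad
S\mbox{ of order }-1-2m.
\end{equation}

The next result says that a map which almost intertwines the $y_j$ is controlled
by its values on finitely many eigenvectors. We write $\|\cdot\|_\HS$ for the
Hilbert--Schmidt norm of an operator defined on $\clh$. Representations of $A$
are unital $\ast$-representations.

\begin{ppsn}\label{apriori}
Let $m>p/2$ be an integer. There is a constant $C$ such that the following holds
for all sufficiently large $\rho$. For every representation $\pi$ of $A$ on a
Hilbert space $\clk$ and every Hilbert--Schmidt operator $L:\clh^{m-1}\to\clk$,
$$\|L\beta^{-m}\|_\HS\le C\Big(\|L\Pi_\rho\|_\HS
+\sum_j\|L_{y_j}\beta^{1-m}\|_\HS+\sum_j\|L_{y_j^*}\beta^{1-m}\|_\HS\Big),$$
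where $L_y=Ly-\pi(y)L$.
\end{ppsn}

\pf
Identify $\clh^{1-m}$ with the antidual of $\clh^{m-1}$, so that $L^*$ is a
Hilbert--Schmidt operator from $\clk$ to $\clh^{1-m}$. If $T$ has order $1-2m$,
then $LTL^*$ is of trace class. For $y\in\cla$ we have $Ly=\pi(y)L+L_y$ and
$yL^*=L^*\pi(y)+(L_{y^*})^*$. Hence
$$L[y,T]L^*=[\pi(y),LTL^*]+L_yTL^*-LT(L_{y^*})^*,$$
and the first term on the right has trace zero. Put $X=\|L\beta^{-m}\|_\HS$. The
operators $\beta^{m-1}T\beta^m$ and $\beta^mT\beta^{m-1}$ are bounded, so
$$|\Tr(L[y,T]L^*)|\le C_T\,X
\big(\|L_y\beta^{1-m}\|_\HS+\|L_{y^*}\beta^{1-m}\|_\HS\big).$$
Similarly,
$$|\Tr(LSL^*)|\le\|\beta^mS\beta^{m+1}\|\,X\,\|L\beta^{-m-1}\|_\HS.$$

Now apply $\Tr(L\,\cdot\,L^*)$ to (\ref{master}). The left side gives $X^2$.
Therefore
$$X\le C_1\Big(\|L\beta^{-m-1}\|_\HS+\sum_j\|L_{y_j}\beta^{1-m}\|_\HS
+\sum_j\|L_{y_j^*}\beta^{1-m}\|_\HS\Big),$$
where $C_1$ depends only on the operators in (\ref{master}). Finally,
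$\|L\beta^{-m-1}\|_\HS\le\|L\Pi_\rho\|_\HS+\rho^{-1}X$. For $\rho\ge2C_1$ the
last term can be absorbed on the left, since $X$ is finite.
\qed

\subsection{Coordinates}

We now fix some data for the rest of the article. Let $s$ be as in Lemma
\ref{sobolev}. Using (M1), choose an integer $m>p/2$ such that $\beta^{s+1-m}$ is
Hilbert--Schmidt. Choose $\rho$ so large that Proposition \ref{apriori} applies
and $k=k_\rho$ is invertible. Let $\xi_1,\ldots,\xi_M$ be an orthonormal basis of
$\clh_\rho$. Finally, let $g_1,\ldots,g_N$ be the list of all the elements
$$y_j,\qquad y_j^*,\qquad(\xi_i|\xi_l)\quad(1\le i,l\le M).$$

\begin{thm}\label{whitney}
There is a constant $C_0$ such that the continuous seminorm
$\nu(a)=C_0\sum_l\|a\xi_l\|_m$ on $\cla$ has the following properties.

(i) For every representation $\pi$ of $A$ on a Hilbert space $\clk$, every
$V\in\mathcal B(\clk)$ and every $a\in\cla$,
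$$\|[V,\pi(a)]\|\le\nu(a)\max_i\|[V,\pi(g_i)]\|.$$

(ii) If $g_1',\ldots,g_N'\in\cla$ satisfy $\nu(g_i-g_i')\le\frac12$ for all $i$,
then they generate $A$ as a unital $C^*$-algebra.

Moreover, the span of $\cla\clh_\rho$ is dense in $\clh$.
\end{thm}

\pf
The seminorm is continuous because $\|\beta^ma\beta^{-m}\|$ is bounded by a
linear combination of the $\|\delta^ia\|$, $i\le m$. In what follows, $C$ denotes
constants independent of $\pi$, $V$ and $a$.

(i) Put $\partial(a)=[V,\pi(a)]$ and $\varepsilon=\max_i\|\partial(g_i)\|$. Fix
an index $l$ and a unit vector $\zeta\in\clk$, and define
$$L\xi=\partial\big((\xi|\xi_l)\big)\zeta\qquad(\xi\in\clh^\infty).$$
By Lemma \ref{sobolev}, $\|L\xi\|\le C\|V\|\,\|\xi\|_s$. So $L$ extends to a
Hilbert--Schmidt operator on $\clh^{m-1}$. The Leibniz rule and the identity
$(y\xi|\xi_l)=y(\xi|\xi_l)$ give
$$L_y\xi=\partial(y)\,\pi\big((\xi|\xi_l)\big)\zeta.$$
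For $y=y_j$ or $y_j^*$ we thus have $\|L_y\xi\|\le C\varepsilon\|\xi\|_s$, and
hence $\|L_y\beta^{1-m}\|_\HS\le C\varepsilon$. Also
$$\|L\Pi_\rho\|_\HS^2=\sum_i\big\|\partial\big((\xi_i|\xi_l)\big)\zeta\big\|^2
\le M\varepsilon^2.$$
Proposition \ref{apriori} now gives $\|L\beta^{-m}\|_\HS\le C\varepsilon$. As
$\zeta$ was arbitrary,
\begin{equation}\label{coeff}
\big\|\partial\big((\xi|\xi_l)\big)\big\|\le C\varepsilon\|\xi\|_m
\qquad(\xi\in\clh^\infty).
\end{equation}
For $a\in\cla$ we have $ak=\sum_l(a\xi_l|\xi_l)$. This shows that
$\|a\|\le C\sum_l\|a\xi_l\|_m$ and, by (\ref{coeff}), that
$\|\partial(ak)\|\le C\varepsilon\sum_l\|a\xi_l\|_m$. Since
$\|\partial(k)\|\le M\varepsilon$ and
$$\partial(a)=\big(\partial(ak)-\pi(a)\partial(k)\big)\pi(k^{-1}),$$
assertion (i) follows.

(ii) Let $A_1$ be the unital $C^*$-algebra generated by the $g_i'$, and let $\pi$
be the universal representation of $A$. Take $V\in\pi(A_1)'$. With $\varepsilon$
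as above, (i) gives
$$\varepsilon=\max_i\|[V,\pi(g_i-g_i')]\|\le\varepsilon/2.$$
So $\varepsilon=0$, and $V\in\pi(A)'$ by (i) again. Thus $\pi(A_1)''=\pi(A)''$.
Every bounded functional on $A$ is normal in the representation $\pi$, so one
which vanishes on $A_1$ vanishes on $A$. By the Hahn--Banach theorem, $A_1=A$.

For the last assertion, let $L$ be the projection onto $(\cla\clh_\rho)^\perp$
and let $\pi$ be the given representation on $\clh$. Then $L_y=0$ and
$L\Pi_\rho=0$, so $L=0$ by Proposition \ref{apriori}.
\qed

\begin{rmrk}\rm
By (ii), every $\ast$-subalgebra which is dense in $\cla$ contains a finite
generating set of $A$. In particular, if an increasing sequence of
$\ast$-subalgebras has dense union in $\cla$, then one of them is already norm
dense in $A$.
\end{rmrk}

\section{Smooth actions}

\subsection{Locally compact groups}

By (M2), an element of $\cla$ has the same spectrum in $\cla$ and in $A$. So
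every $\ast$-automorphism of $\cla$ is isometric and extends to $A$. We say that
a topological group $G$ {\it acts smoothly} if it acts on $\cla$ by
$\ast$-automorphisms and each orbit map $G\to\cla$ is continuous.

\begin{thm}\label{lie}
A group of $\ast$-automorphisms of $\cla$ contained in
$$\mathcal U=\{\theta:\ \nu(\theta(g_i)-g_i)<\tfrac12\mbox{ for all }i\}$$
is trivial. Consequently, every locally compact group acting smoothly and
faithfully on a noncommutative manifold is a Lie group.
\end{thm}

\pf
We use the doubling argument from the classical theory \cite{MZ}. For an
automorphism $\theta$, put $\varepsilon(\theta)=\max_i\|\theta(g_i)-g_i\|$. Apply
Theorem \ref{whitney}(i) to $\pi=\id\oplus\theta$ on $\clh\oplus\clh$, with $V$
the flip. This gives
\begin{equation}\label{aut}
\|\theta(a)-a\|\le\nu(a)\,\varepsilon(\theta)\qquad(a\in\cla).
\end{equation}
Let $\theta\in\mathcal U$ and $b_i=\theta(g_i)-g_i$. Then
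$\theta^2(g_i)-g_i=2b_i+(\theta(b_i)-b_i)$, and
$\|\theta(b_i)-b_i\|\le\frac12\varepsilon(\theta)$ by (\ref{aut}). Hence
$\varepsilon(\theta^2)\ge\frac32\varepsilon(\theta)$.

If all powers of $\theta$ lie in $\mathcal U$, then
$\varepsilon(\theta^{2^n})\ge(3/2)^n\varepsilon(\theta)$ for all $n$. The left
side is at most $2\max_i\|g_i\|$. So $\varepsilon(\theta)=0$, and $\theta=\id$ by
(\ref{aut}).

If $G$ acts smoothly and faithfully, the inverse image of $\mathcal U$ is
therefore a neighbourhood of the identity containing no nontrivial subgroup. By
the theorem of Gleason and Yamabe \cite{yamabe,MZ}, a locally compact group with
such a neighbourhood is a Lie group.
\qed

\subsection{Compact quantum groups}

We refer to \cite{woro,MV} for compact quantum groups (CQG for short). Let
$(\clq,\Delta)$ be a CQG and $\clq_0$ its dense Hopf $\ast$-algebra. It is a {\it
compact matrix quantum group} if $\clq$ is generated, as a $C^*$-algebra, by the
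coefficients of one finite dimensional unitary representation.

A {\it $C^*$-action} on $A$ is a unital $\ast$-homomorphism
$\alpha:A\to A\ot\clq$ such that $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$ and
$\alpha(A)(1\ot\clq)$ is total in $A\ot\clq$. It is {\it faithful} if the
elements $(f\ot\id)\alpha(a)$, with $f\in A^*$ and $a\in A$, generate $\clq$.

A finite dimensional subspace $E\subseteq\cla$ will be called a {\it
subrepresentation} if $\alpha$ makes it a $\clq_0$-comodule. Equivalently, it has
a basis $(e_i)$ with $\alpha(e_j)=\sum_ie_i\ot v_{ij}$, where $(v_{ij})$ is a
unitary representation. The sum of all subrepresentations is denoted by $\cla_0$.

\begin{dfn}
A $C^*$-action is called smooth if $\cla_0$ is dense in $\cla$ in the smooth
topology.
\end{dfn}

For a compact group acting smoothly, this density follows from the Peter--Weyl
theorem. For a classical manifold it holds for all actions which are smooth in
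the sense of \cite{GJ,G2}.

\begin{thm}\label{cmqg}
Let a CQG $\clq$ act smoothly on a noncommutative manifold. Then $A$ is generated
by a finite dimensional subrepresentation. If the action is faithful, $\clq$ is a
compact matrix quantum group.
\end{thm}

\pf
Choose $g_i'\in\cla_0$ with $\nu(g_i-g_i')\le\frac12$. These elements lie in a
single subrepresentation $E$, which generates $A$ by Theorem \ref{whitney}(ii).
Let $\clq_1$ be the $C^*$-algebra generated by the coefficients $v_{ij}$ of $E$.
Then $\alpha(E)\subseteq A\ot\clq_1$, and therefore
$\alpha(A)\subseteq A\ot\clq_1$. If $\alpha$ is faithful, it follows that
$\clq_1=\clq$.
\qed

\section{The quantum group of orientation-preserving isometries}

We recall the setting of \cite[Subsection 2.2]{BG1}. A CQG $\clq$ {\it acts by
orientation-preserving isometries} if it has a unitary representation
$U\in\mathcal M(\clk(\clh)\ot\clq)$, commuting with $D$ and $\Gamma$, such that
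the map $\alpha(a)=U(a\ot1)U^*$ satisfies
$$\alpha_\phi(a):=(\id\ot\phi)\alpha(a)\in\cla''
\qquad(a\in\cla,\ \phi\in\clq^*).$$
The representation $U$ is {\it faithful} if its coefficients generate $\clq$. Let
$\clg\subseteq\clq$ be the $C^*$-algebra generated by the elements
$(f\ot\id)\alpha(a)$, where $a\in\cla$ and $f$ is a vector functional on
$\mathcal B(\clh)$.

Suppose that an $R$-twisted structure is given, with volume form $\Tr(R\,\cdot)$.
It is proved in \cite{BG1} that the pairs $(\clq,U)$ which preserve this volume
form have a universal object $\widetilde{QISO^+_R}(D)$, and that its
representation is faithful. The corresponding subalgebra $\clg$ is $QISO^+_R(D)$.

At this point $\alpha$ is not known to map $A$ into $A\ot\clq$, but
subrepresentations and $\cla_0$ can be defined as before. In
\cite[Subsection 2.4]{BG1}, a $C^*$-action is obtained when $D$ has a one
dimensional eigenspace spanned by a suitable cyclic separating vector. We shall
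manufacture an invariant separating vector from the Hermitian structure.

\begin{lmma}\label{core}
If $\clq$ acts by orientation-preserving isometries, then $\cla_0$ is dense in
$\cla$.
\end{lmma}

\pf
The space $\clh_\rho$ is $U$-invariant. Write
$U(\xi_l\ot1)=\sum_i\xi_i\ot u_{il}$. Choose an invertible matrix $F$ such that
$w=F\,(u_{il}^*)\,F^{-1}$ is a unitary representation on $\IC^M$. Then
$W=U_{13}w_{23}$ is a unitary representation on $\clh\ot\IC^M$. Since
$\sum_lu_{il}u_{i'l}^*=\delta_{ii'}$, the vector
$$\Omega=\sum_l\xi_l\ot Fe_l$$
is $W$-invariant, where $(e_l)$ is the standard basis of $\IC^M$. Letting
$\cla''$ act on the first factor, we deduce that
\begin{equation}\label{covariance}
(\id\ot\phi)(W)\,a\Omega=\alpha_\phi(a)\Omega
\qquad(a\in\cla,\ \phi\in\clq^*).
\end{equation}

Extend the Hermitian structure to $\clh^\infty\ot\IC^M$ using the inner product
of $\IC^M$. The Schmidt decomposition of $\Omega$ has the form
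$\sum_lt_l\,\xi_l'\ot e_l'$, with all $t_l>0$ and with orthonormal bases
$(\xi'_l)$ of $\clh_\rho$ and $(e'_l)$ of $\IC^M$. So
$(\Omega|\Omega)\ge(\min_lt_l)^2k$ is invertible. By (M2) and Lemma
\ref{sobolev}, the formula
$$\sigma(\eta)=(\eta|\Omega)(\Omega|\Omega)^{-1}$$
defines a continuous left $\cla$-linear map
$\sigma:\clh^\infty\ot\IC^M\to\cla$, and $\sigma(\Omega)=1$. We draw two
conclusions.

First, $\Omega$ is separating for $\cla''$. Indeed, let $\zeta\in\clh^\infty$.
The map $\eta\mapsto\sigma(\eta)\zeta$ is bounded by (\ref{rankone}) and
intertwines the actions of $\cla$, hence those of $\cla''$. It sends $\Omega$ to
$\zeta$. So if $x\in\cla''$ and $x\Omega=0$, then $x\zeta=0$.

Second, let $P$ be the projection onto the closure of $\cla\Omega$, which is also
the closure of $\cla''\Omega$. For smooth $\eta$ we have
$(\eta-\sigma(\eta)\Omega\,|\,a\Omega)=0$ for all $a\in\cla$. Hence
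$$P\eta=\sigma(\eta)\Omega.$$
By (\ref{covariance}), the range of $P$ is $W$-invariant. The orthogonal
complement of an invariant subspace of a unitary representation is invariant
\cite{MV}, so $P$ commutes with $W$.

Put $E_r=\sigma(\clh_r\ot\IC^M)$, a finite dimensional subspace of $\cla$. Then
$E_r\Omega=P(\clh_r\ot\IC^M)$ is $W$-invariant. Choose $b_j\in E_r$ such that the
$b_j\Omega$ form an orthonormal basis of $E_r\Omega$, and write
$W(b_j\Omega\ot1)=\sum_ib_i\Omega\ot v_{ij}$. By (\ref{covariance}),
$$\alpha_\phi(b_j)\Omega=\sum_i\phi(v_{ij})\,b_i\Omega\qquad(\phi\in\clq^*).$$
As $\Omega$ is separating, $\alpha(b_j)=\sum_ib_i\ot v_{ij}$. Thus $E_r$ is a
subrepresentation.

Finally, for $a\in\cla$, the elements $\sigma((\Pi_r\ot1)a\Omega)\in E_r$
converge in $\cla$ to $\sigma(a\Omega)=a$ as $r\to\infty$.
\qed

We can now prove the noncommutative Myers--Steenrod theorem.

\begin{thm}\label{main}
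Let $(\cla,\clh,D)$ be a noncommutative manifold. There is a number $r$,
depending only on the spectral triple, such that the following hold for every CQG
$(\clq,U)$ acting by orientation-preserving isometries.

(i) The subalgebra $\clg$ is a CQG, and $\alpha$ is a faithful smooth
$C^*$-action of $\clg$ on $A$.

(ii) $\clg$ is a compact matrix quantum group.

(iii) If $U$ is faithful, then $\clq$ is generated by the coefficients of the
finite dimensional representation $U|_{\clh_r}$. In particular, $\clq$ is a
compact matrix quantum group.
\end{thm}

\pf
(i) By Lemma \ref{core}, $\clg$ is generated by the coefficients of the
subrepresentations contained in $\cla$, and $\alpha(A)\subseteq A\ot\clg$. These
coefficients generate a Hopf $\ast$-subalgebra of $\clq_0$, so $\clg$ is a CQG.
Coassociativity holds on $\cla_0$, hence on $A$. If
$\alpha(e_j)=\sum_ie_i\ot v_{ij}$ with $(v_{ij})$ unitary, then
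$\sum_j\alpha(e_j)(1\ot v_{ij}^*)=e_i\ot1$. So $\alpha(A)(1\ot\clg)$ is total in
$A\ot\clg$. The action is faithful by the definition of $\clg$, and smooth by
Lemma \ref{core}.

(ii) This follows from (i) and Theorem \ref{cmqg}.

(iii) The vectors $g_i\xi_l$ are smooth. So we can choose $r\ge\rho$ with
\begin{equation}\label{choice}
C_0\sum_l\|(1-\Pi_r)g_i\xi_l\|_m\le\tfrac14\qquad(1\le i\le N).
\end{equation}
This choice does not involve $\clq$. Let $\clc$ be the set of irreducible
representations of $\clq$ occurring in tensor products of copies of $U|_{\clh_r}$
and its conjugate. Let $e$ be the projection of $\clh$ onto the sum of the
isotypic components of $U$ with type in $\clc$. Then $e$ commutes with $D$, and
$e\ge\Pi_r$. We have to show that $e=1$.

Write $a\in\cla_0$ as $a'+a''$, where $a'$ is the sum of its isotypic components
with type in $\clc$. Multiplication $\cla_0\ot\clh\to\clh$ intertwines the
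representations, and $\clc$ is closed under conjugates and under taking
constituents of tensor products. So $a'$ and $a'^*$ preserve $e\clh$. On the
other hand, $a''$ maps $e\clh$ into $(1-e)\clh$. Indeed, if an irreducible $z$ is
such that $z\ot v$ contains $v'$, with $v,v'\in\clc$, then $z$ is contained in
$v'\ot\bar v$ and belongs to $\clc$. It follows that
$$a'\xi_l=e\,a\xi_l\qquad(1\le l\le M).$$

By Lemma \ref{core}, choose $a_i\in\cla_0$ with $\nu(g_i-a_i)\le\frac14$. Then
$$(g_i-a_i')\xi_l=(1-e)g_i\xi_l+e(g_i-a_i)\xi_l.$$
Since $e$ commutes with $D$ and $1-e\le1-\Pi_r$, (\ref{choice}) gives
$\nu(g_i-a_i')\le\frac12$. By Theorem \ref{whitney}(ii), the $a_i'$ generate $A$.
Hence $A$ preserves $e\clh$. This subspace contains $\clh_\rho$, so $e=1$ by the
last assertion of Theorem \ref{whitney}.
\qed

\begin{crlre}\label{qiso}
Let $(\cla,\clh,D)$ be a noncommutative manifold, for example a real spectral
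triple satisfying Connes' axioms. For every $R$, both $\widetilde{QISO^+_R}(D)$
and $QISO^+_R(D)$ are compact matrix quantum groups, and $QISO^+_R(D)$ has a
smooth $C^*$-action on $A$. The same is true of $\widetilde{QISO^+}(D)$ and
$QISO^+(D)$ whenever they exist.
\end{crlre}

\pf
Apply Theorem \ref{main} to the universal object.
\qed

\begin{crlre}
The group $G$ of all unitaries on $\clh$ which commute with $D$ and $\Gamma$ and
normalize $\cla''$ is a compact Lie group in the strong topology. It normalizes
$A$, and it acts faithfully on $\clh_r$.
\end{crlre}

\pf
The group $G$ is closed in the product of the unitary groups of the eigenspaces
of $D$, so it is compact and metrizable. Apply Theorem \ref{main} to $C(G)$.
\qed

\begin{rmrk}\rm
S.~Wang suggested building the existence of a $C^*$-action into the definition of
the quantum isometry group; see \cite[Subsection 2.3]{BG1}. In general the
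resulting category has no universal object, even with a fixed volume form
\cite{BG2}. For a noncommutative manifold, Theorem \ref{main}(i) shows that the
extra requirement is automatic. So the universal object exists and is the one
constructed in \cite{BG1}.
\end{rmrk}

\section{Examples and counterexamples}

\subsection{Deformations and almost commutative geometries}

The axioms hold for the Dirac operator of a compact spin manifold, for
noncommutative tori, and for the isospectral deformations of Connes and Landi
\cite{CL,CDV,GVF}.

Since (M3) allows arbitrary coefficients in $\cle$, they also hold for the
product of an even dimensional compact spin manifold $X$ with any even finite
spectral triple $(\cla_F,\clh_F,D_F,\gamma_F)$, such as that of the Standard
Model. Here $D=D_X\ot1+\gamma_X\ot D_F$. The operator $|D|$ is pseudodifferential
with scalar principal symbol, so all smooth bundle endomorphisms lie in $\clo$.
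For (M3), multiply the coefficients of the orientation cycle of $X$ by
$\gamma_F$. For (M4), use on $\clh_F$ the Hermitian structure
$(\xi|\eta)=E(|\xi\rangle\langle\eta|)$, where $E$ is the trace preserving
conditional expectation onto $\cla_F$.

Take $\cla_F=M_n(\IC)$, $\clh_F=\IC^n$, $D_F=0$ and $\gamma_F=1$. Then every
universal unitary quantum group $A_u(Q)$ of size $n$ acts by
orientation-preserving isometries. So the quantum groups in Theorem \ref{main}
need not be commutative, coamenable or of Kac type.

\subsection{Orientability cannot be omitted}

Let $\Lambda=\IZ[\frac12]/\IZ$, and let $\ell(t)$ be the order of $t\in\Lambda$.
On $\clh=\ell^2(\Lambda)$ put $De_t=\ell(t)e_t$. Let $\cla$ consist of the sums
$\sum_tc_t\lambda_t$ of translations whose coefficients decrease faster than any
power of $\ell$.

At most $r$ elements have order at most $r$, which gives (M1). The inequality
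$|\ell(t+t')-\ell(t')|\le\ell(t)$ shows that $\cla=A\cap\clo$, which gives (M2).
We have $\clh^\infty=\cla e_0$, and (M4) holds with $(ae_0|a'e_0)=aa'^*$. However,
the dual of $\Lambda$ is the group of $2$-adic integers. It acts on $\clh$ by
diagonal unitaries commuting with $D$, and the induced action on $\cla$ is smooth
and faithful. Thus Theorems \ref{lie}, \ref{cmqg} and \ref{main} all fail without
(M3).

\subsection{Absolute continuity cannot be omitted}

Let $\clh=L^2(\IT)$, with $Dz^n=nz^n$. Let $\cla$ be the sum of $C^\infty(\IT)$
and the algebra of smoothing operators. Then (M1) and (M2) hold, and so does (M3)
with $c=z^*\ot z$.

Since $\cla''=\mathcal B(\clh)$, every diagonal unitary $u={\rm diag}(u_n)$ is an
orientation-preserving isometry. These form an infinite dimensional torus.
Moreover, $uzu^*$ belongs to $A=C(\IT)+\clk(\clh)$ only if $u_{n+1}\bar u_n$
converges as $|n|\to\infty$. Thus parts (i) and (iii) of Theorem \ref{main} fail
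without (M4).

\subsection{Smoothness cannot be omitted}

For connected classical manifolds, the Hilbert--Smith conjecture asserts that
Theorem \ref{lie} holds for actions which are merely continuous. It was proved by
Pardon in dimension three \cite{pardon}, and a proof in all dimensions has been
announced in \cite{HS}.

The noncommutative analogue is false. An irrational rotation algebra $A_\theta$
absorbs the Jiang--Su algebra $\mathcal Z$ tensorially \cite{TW}, and
$\mathcal Z\cong(\mathcal Z\ot\mathcal Z)^{\ot\infty}$ \cite{JS}. The flips of the
infinitely many factors $\mathcal Z\ot\mathcal Z$ therefore give a faithful
continuous action of $(\IZ/2\IZ)^{\mathbb N}$ on $A_\theta$. By Theorem
\ref{lie}, this action is not smooth for any structure of noncommutative manifold
on $A_\theta$.

\end{document}
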